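\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Agap}{A_\text{gap}}
\newcommand{\pu}{\mathsf{u}}
\newcommand{\pv}{\mathsf{v}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\ph}{\mathsf{h}}
\newcommand{\tl}{\tilde\lambda}

\begin{document}

\title{Area gap and emergent cosmology on arbitrary graphs in loop gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global variables have recently provided an area gap and a generalized Friedmann equation for the two-vertex model of Loop Quantum Gravity. We extend both results to arbitrary graphs, with no symmetry assumption. Each bundle of parallel links carries a closed $\mathfrak{su}(2,2)$ Poisson algebra, even when the Hamiltonian contains loops of any length. Its Casimirs fix the exact minimum of the total area through a linear program. For the Hamiltonian built from two-link loops, each bundle obeys a Friedmann equation with a time-dependent anisotropy, whose large-area behavior we determine for any matter content. The $a^{-10}$ correction of the two-vertex graph is then replaced by an $a^{-6}$ term, which can drive a Big Bounce. With curvature, radiation and stiff matter terms, we solve the dynamics on a curve of genus two.
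\end{abstract}

\maketitle

\paragraph{Introduction.---}
A theory of quantum gravity should explain how an expanding universe arises from its microscopic degrees of freedom. In Loop Quantum Gravity (LQG) these live on graphs \cite{Thiemann,Rovelli}, and the question can already be posed classically. The phase space of a fixed graph consists of twisted geometries, that is, polyhedra glued along faces of equal area \cite{FS}. One looks there for a few collective variables that evolve autonomously and can be compared with those of Loop Quantum Cosmology \cite{AS}.

The main testing ground has been the graph with two vertices and $N$ links \cite{RV,BDGL,BFGL,LM}. Its $\mathrm U(N)$-symmetric sector reproduces the Friedmann equation \cite{CGG}. Outside that sector, numerical solutions \cite{AGL}, anisotropic reductions \cite{GGG} and finite-time area bounds \cite{GRV} were followed by the general treatment of Ref.~\cite{Global}. That work found four global variables forming a closed algebra with two Casimirs, $\Sigma$ and $L$. It derived the bound $A^2\geq\Sigma+L$ on the area, and a Friedmann equation in which $L$ produces a correction decaying as $a^{-10}$.

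These results need the total flux of the $N$ links to vanish at each end. On the two-vertex graph this is the closure constraint, but it no longer holds once other links are attached. Assanioussi and Livine \cite{AL} proposed two-vertex blocks with open links as the units of larger graphs, and solved the block with one loop and two open links.

In this Letter we remove the restriction on the graph. We construct a closed algebra of global variables for any graph and compute the exact area gap, Eq.~\eqref{eq:LP}. Both results allow loops of any length in the Hamiltonian. We then turn to the Hamiltonian of Ref.~\cite{Global}, placed on every set of parallel links. The quantity $L$ ceases to be conserved, and on expanding branches it is linear in the area up to a bounded remainder, Eq.~\eqref{eq:law}. This changes the leading anisotropic term of the Friedmann equation, Eq.~\eqref{eq:shear}. Finally, we integrate the motion for any number of links and any fluxes, Eq.~\eqref{eq:area}. The algebra, gap and Friedmann equation of Ref.~\cite{Global} are the case of zero flux.

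\paragraph{Spinors on a graph.---}
Take any finite graph and group its links into bundles $b$, each made of $N_b\geq1$ links with a common source and a common target. We drop the label $b$ when only one bundle is involved. Link $i$ carries a spinor $z_i\in\mathbb C^2$ at its source and a spinor $\tilde z_i$ at its target, each with brackets $\{z^A,\bar z^B\}=-i\delta^{AB}$ \cite{FS,BFGL}. The $\mathrm{SU}(2)$ invariants at the source are
\begin{equation}
E_{ij}=\bar z_i^0z_j^0+\bar z_i^1z_j^1,\qquad F_{ij}=z_i^0z_j^1-z_i^1z_j^0,
\end{equation}
and $\tilde E$, $\tilde F$ denote those at the target.

Let $Z$ be the $2\times N$ matrix with columns $z_i$, and $W$ the one whose columns are the complex conjugates of the $\tilde z_i$. Then $E=Z^\dagger Z$ and $\tilde E^T=W^\dagger W$. The matrix
\begin{equation}
\cE=E-\tilde E^T
\end{equation}
generates the $\mathrm U(N)$ transformations that mix the links of the bundle \cite{BDGL}, and the matching constraints read $\cE_{ii}=0$. Each end of a bundle has a flux, given at the source by $\frac12\sum_iz_i^\dagger\vec\sigma z_i$. The closure constraint requires the fluxes meeting at a vertex to add up to zero.

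Hamiltonians are built from generalized holonomies \cite{BFGL}. These are products of one factor $E$, $F$ or $\bar F$ per vertex along a loop, chosen to commute with the matching constraints. We allow loops of any length, with couplings that depend on the bundles traversed but not on the link chosen within each bundle. The loops with two links give
\begin{equation}
H_0=\sum_{i,j}\left[\lambda E_{ij}\tilde E_{ij}+\gamma\Re(F_{ij}\tilde F_{ij})\right],
\label{eq:H0}
\end{equation}
with $\lambda\in\mathbb R$ and $\gamma>0$, which is the two-vertex Hamiltonian.

\paragraph{Global variables.---}
Stack $Z$ over $W$ to form a $4\times N$ matrix $\Phi$, and let $\eta=\diag(1,1,-1,-1)$, so that $\cE=\Phi^\dagger\eta\Phi$. The global variables of a bundle are the entries of the positive semidefinite matrix
\begin{equation}
G=\Phi\Phi^\dagger=\begin{pmatrix}R&M\\M^\dagger&T\end{pmatrix},\qquad M=\sum_iz_i\tilde z_i^T.
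\end{equation}
By matching, $R=A+X$ and $T=A+Y$, where $A=\frac14\Tr G$ is the area of the bundle and $X,Y$ are traceless. Their eigenvalues are $\pm x$ and $\pm y$, where $x$ and $y$ are the lengths of the two fluxes. The spinor brackets give
\begin{equation}
\{G_{IJ},G_{KL}\}=i\eta_{JK}G_{IL}-i\eta_{IL}G_{KJ},
\label{eq:algebra}
\end{equation}
and different bundles commute. Since $\Tr G\eta=0$, this is the algebra $\mathfrak{su}(2,2)$. It is known for a single link \cite{LS}, and $G$ and $\cE$ generate the classical dual pair $\mathrm U(2,2)\times\mathrm U(N)$ \cite{Howe}.

A link enters a generalized holonomy through $z_i\tilde z_i^T$ or its conjugate, so the sum over a bundle produces $M$ or $\bar M$. Every Hamiltonian described above is therefore a gauge-invariant function of the $G_b$. For any such function the $G_b$ evolve autonomously by Eq.~\eqref{eq:algebra}, and every $\cE_b$ is conserved.

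Conversely, every $G\geq0$ with $\Tr G\eta=0$ and rank at most $N$ comes from $N$ matched links. To see this, factor $G=\Phi\Phi^\dagger$ and use the freedom $\Phi\to\Phi O$, $O\in\mathrm U(N)$, to diagonalize the traceless matrix $\cE$. A further conjugation by the discrete Fourier matrix makes its diagonal vanish. In particular, any bundle can be replaced by at most four links without changing the evolution of the $G_b$.

The Casimirs of the algebra are $\Tr(G\eta)^n=\Tr\cE^n$. The matrix $\cE$ is traceless and is a difference of positive matrices of rank at most two. The spectrum of $G\eta$, which is that of $\cE$ up to zeros, can thus be written as
\begin{equation}
m+p,\quad m-p,\quad -m+q,\quad -m-q,
\label{eq:spectrum}
\end{equation}
with $0\leq p,q\leq m$. Each bundle has three constants $m,p,q$.

The variables of Ref.~\cite{Global} are $A$ together with
\begin{equation}
\begin{gathered}
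e=\sum_{i,j}E_{ij}\tilde E_{ij}=\Tr MM^\dagger,\\
re^{i\phi}=\sum_{i,j}F_{ij}\tilde F_{ij}=2\det M .
\end{gathered}
\end{equation}
As there, we set $\Sigma=A^2-e/2$ and $L=\frac12\sqrt{e^2-r^2}$. The singular values of $M$ are then given by
\begin{equation}
\sigma_{1,2}^2=A^2-\Sigma\pm L.
\label{eq:sv}
\end{equation}
Define also $\Lambda_X=\Tr(XMM^\dagger)$ and $\Lambda_Y=\Tr(YM^\dagger M)$. Expanding $\Tr\cE^2$ and $\Tr\cE^3$ and comparing with Eq.~\eqref{eq:spectrum} yields
\begin{align}
\Sigma&=m^2+\tfrac12(p^2+q^2-x^2-y^2),\label{eq:C2}\\
\Lambda_X-\Lambda_Y&=2A(x^2-y^2)-2m(p^2-q^2).\label{eq:C3}
\end{align}

\paragraph{Area gap.---}
Consider first one bundle, and let $\delta=\max(|x-p|,|y-q|)$. We claim that
\begin{gather}
A\geq m+\delta,\label{eq:gap1}\\
\delta\leq\min(x+p,\,y+q),\quad x+y\geq2m\ \text{ if }N=2.\label{eq:gap2}
\end{gather}
We also claim that the bound is sharp. Given a spectrum \eqref{eq:spectrum} with at most $N$ nonzero entries, and any $x,y\geq0$ obeying \eqref{eq:gap2}, some configuration has $A=m+\delta$. Polyhedra of this kind are known in the theory of holomorphic coadjoint orbits \cite{Deltour,Paradan}. We give a direct proof, which also covers degenerate spectra and small $N$.

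Regard $E$ and $\tilde E^T$ as acting on a four-dimensional space containing their ranges, adding zeros if $N<4$. Their spectra are $(A\pm x,0,0)$ and $(A\pm y,0,0)$. Since $E\geq\cE$ and $\tilde E^T\geq-\cE$, we have $A\pm x\geq m\pm p$ and $A\pm y\geq m\pm q$. This is Eq.~\eqref{eq:gap1}.

Next let each matrix $S$ act on antisymmetric tensors as $S\otimes1+1\otimes S$. The new eigenvalues are sums of pairs of the old ones. In decreasing order, the second and third are both $A+x$ for $E$, and both $y\pm A$ for $\pm\tilde E^T$. For $\pm\cE$ they are $p+q$ and $|p-q|$. Weyl's inequality for Hermitian matrices \cite{Bhatia} states that $\ev_3(S+S')\leq\ev_2(S)+\ev_2(S')$, where $\ev_k$ is the $k$th largest eigenvalue. Applied to $E=\cE+\tilde E^T$, $\tilde E^T=E-\cE$ and $\cE=E-\tilde E^T$, it gives
\begin{equation}
|x-y|\leq p+q,\qquad|p-q|\leq x+y.
\end{equation}
These imply the first condition in \eqref{eq:gap2}. For $N=2$ one has $p=q=m$, and the second condition is the triangle inequality for the traceless parts of $E$ and $\tilde E^T$.

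To prove sharpness, name the ends so that $\delta=|x-p|$. For $N\leq2$, Eq.~\eqref{eq:gap2} lets us do this with $x\geq y$ and $x\geq p$. Put $A=m+\delta$, and set $(\epsilon,\epsilon')=(m+p,m-p)$ if $x\geq p$, and $(m-p,m+p)$ otherwise. Take
\begin{equation}
R=\begin{pmatrix}R_1&0\\0&\epsilon'\end{pmatrix},\ \
T=\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix},\ \
M=\begin{pmatrix}M_1&M_2\\0&0\end{pmatrix},
\end{equation}
with $R_1=\epsilon+2\delta$ and $T_{1,2}=A\pm y$. The area and fluxes have the required values, and $\det(\theta-G\eta)=(\theta-\epsilon')\Pi(\theta)$ with
\begin{align}
\Pi(\theta)={}&(\theta-R_1)(\theta+T_1)(\theta+T_2)\nonumber\\
&+|M_1|^2(\theta+T_2)+|M_2|^2(\theta+T_1).
\end{align}
We need $\Pi$ to equal $\Pi_0=(\theta-\epsilon)(\theta+m+q)(\theta+m-q)$. The two leading coefficients already agree. For $y>0$ it is therefore enough to choose
\begin{equation}
|M_1|^2=-\frac{\Pi_0(-T_1)}{2y},\qquad|M_2|^2=\frac{\Pi_0(-T_2)}{2y}.
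\end{equation}
Both are non-negative, because $|y-q|\leq\delta\leq y+q$ means that $T_1\geq m+q\geq T_2\geq m-q$. For $y=0$ we have $\delta=q$, and we choose $|M_1|^2=2q(T_1+\epsilon)$, $M_2=0$.

It remains to check positivity and rank. If $T_2>0$, the Schur complement of $T$ has eigenvalues $\epsilon'$ and $-\Pi_0(0)/(T_1T_2)\geq0$. If $T_2=0$, then $q=m$, $M_2=0$ and $R_1T_1-|M_1|^2=2m\epsilon\geq0$. Hence $G\geq0$. For $N=3$ the spectrum contains a zero, so $\det G=0$. For $N=2$ we have $\epsilon'=\Pi_0(0)=0$, so the rank is at most two. For $N=1$ we also have $T_2=0$ and $R_1T_1=|M_1|^2$, so it is at most one. In all cases $G$ is realized by $N$ matched links, and the claim follows.

We can now assemble the graph. Label the ends of the bundles by $h$, and write $(x_h,p_h)$ for $(x,p)$ at a source and for $(y,q)$ at a target. The spinors at one end can be rotated without affecting the Casimirs or the matching constraints. Closure can therefore be met exactly when the $x_h$ at each vertex satisfy the polygon inequalities. Thus \emph{the minimum of the total area over all configurations with given Casimirs is}
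\begin{equation}
\Agap=\sum_bm_b+\min\sum_b\delta_b,
\label{eq:LP}
\end{equation}
where the minimum is over $\delta_b,x_h\geq0$ subject to
\begin{equation}
\begin{aligned}
&|x_h-p_h|\leq\delta_b\leq x_h+p_h&&\text{for each end $h$ of $b$},\\
&2x_h\leq\textstyle\sum_{h'\in v}x_{h'}&&\text{for each end $h$ at $v$},\\
&x_b+y_b\geq2m_b&&\text{if }N_b=2.
\end{aligned}
\label{eq:LPc}
\end{equation}
Indeed, any configuration gives a feasible point by Eqs.~\eqref{eq:gap1} and \eqref{eq:gap2}, and the construction above realizes an optimal one.

This linear program has a simple consequence. Let $d_v=\max(0,\,2\max_{h\in v}p_h-\sum_{h\in v}p_h)$ measure the failure of the $p_h$ to close a polygon at the vertex $v$. By Eq.~\eqref{eq:LPc}, the $\delta_b$ of the ends at $v$ add up to at least $d_v$, so
\begin{equation}
\Agap\geq\sum_bm_b+\frac12\sum_vd_v.
\label{eq:simple}
\end{equation}
Equality holds if all $d_v$ vanish, as one sees by taking $x_h=p_h$. In particular, the gap is zero only when every $\cE_b$ vanishes. On the two-vertex graph $x=y=0$ forces $\delta=p=q$, so equality holds again. There $G\eta$ has eigenvalues $\pm(A^2-\sigma_k^2)^{1/2}$, whence $(m\pm p)^2=\Sigma\pm L$. We recover the gap $m+p=\sqrt{\Sigma+L}$ of Ref.~\cite{Global}, and find that it is optimal.

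\paragraph{Generalized Friedmann equation.---}
From here on we use the Hamiltonian \eqref{eq:H0}, with matter added as in Ref.~\cite{Global}. Each bundle has a scale factor $a=\sqrt{\beta A}$, where $\beta$ is the Barbero-Immirzi parameter, and a constraint
\begin{equation}
\cH=\lambda e+\gamma r\cos\phi+V=0,\qquad V=\frac{a^2f(a)}{\mu}.
\label{eq:constraint}
\end{equation}
Here $f$ is an arbitrary smooth function proportional to the energy density, and $\mu=1/(a^4-\beta^2\Sigma)=2/(\beta^2e)$. We exclude the static case $M=0$. The full Hamiltonian is $\sum_b\N_ba_b\mu_b\cH_b$, with lapses $\N_b$, and it generates evolution in a time $t$. A dot will denote the flow of $\cH$ itself, with parameter $\tau$.

Each $\cH_b$ is invariant under separate rotations of the two ends of its bundle. These constraints therefore commute with each other and with matching and closure. They also conserve all the fluxes, which carry the whole influence of the rest of the graph on a given bundle.

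Let $K=\lambda M+\gamma(\adj M)^\dagger$, where $\adj$ is the adjugate, and $V'=\partial_AV$. Hamilton's equations are
\begin{equation}
\dot Z=-i(KW+\tfrac14V'Z),\quad\dot W=i(K^\dagger Z+\tfrac14V'W),
\end{equation}
and they imply
\begin{equation}
\begin{gathered}
\dot R=\dot T=-2\gamma\Im\det M,\\
\dot M=-i(RK+KT+\tfrac12V'M).
\end{gathered}
\label{eq:eomM}
\end{equation}
Choose frames with $X=\diag(x,-x)$ and $Y=\diag(y,-y)$. The entries of $M$ then form two pairs, $(\chi_1,\psi_1)=(M_{11},M_{22})$ and $(\chi_2,\psi_2)=(M_{12},-M_{21})$. With $s_{1,2}=x\pm y$, each pair obeys
\begin{equation}
\begin{aligned}
i\dot\chi&=(2A+s)(\lambda\chi+\gamma\bar\psi)+\tfrac12V'\chi,\\
i\dot\psi&=(2A-s)(\lambda\psi+\gamma\bar\chi)+\tfrac12V'\psi.
\end{aligned}
\end{equation}
Introduce $u_k=|\chi_k|^2+|\psi_k|^2$, $v_k=|\chi_k|^2-|\psi_k|^2$, $w_k=2\chi_k\psi_k$ and $\Omega=4\lambda A+V'$. We find
\begin{equation}
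\begin{gathered}
\dot u_k=-4\gamma A\Im w_k,\qquad\dot v_k=-2\gamma s_k\Im w_k,\\
i\dot w_k=\Omega w_k+4\gamma Au_k-2\gamma s_kv_k,\\
\dot A=-\gamma\Im(w_1+w_2).
\end{gathered}
\label{eq:eom}
\end{equation}
We have treated $\Sigma$ as a parameter in $V$. This is legitimate: varying it shifts $\lambda$ by $-\frac12\partial_\Sigma V$ and $V'$ by $2A\partial_\Sigma V$, leaving $\Omega$ unchanged.

Note that $e=u_1+u_2$, $re^{i\phi}=w_1+w_2$ and $\Lambda:=\Lambda_X+\Lambda_Y=s_1v_1+s_2v_2$. Following Ref.~\cite{Global}, define
\begin{equation}
\kappa=-\frac{2\gamma(\gamma+\lambda)}{\beta^2},\qquad\Psi=\frac{\gamma a^2f-\kappa}{4\gamma^2}.
\end{equation}
The constraint becomes $r\cos\phi=e(1-2\beta^2\Psi)$. Together with $\dot A=-\gamma r\sin\phi$, it gives
\begin{equation}
\dot A^2=4\gamma^2\left[\beta^2e^2\Psi(1-\beta^2\Psi)-L^2\right].
\label{eq:Adot}
\end{equation}
In the time $t$ this reads
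\begin{equation}
\left(\frac{1}{\N a}\frac{da}{dt}\right)^2=\frac{4\gamma^2}{a^2}\left[\Psi(1-\beta^2\Psi)-\frac{\beta^2L^2\mu^2}{4}\right].
\label{eq:Friedmann}
\end{equation}
Every bundle of every graph thus obeys an equation of the two-vertex form, with $\Sigma$ constant by Eq.~\eqref{eq:C2}. However, $L$ is now dynamical. Summing Eq.~\eqref{eq:eom} over $k$ gives $\dot e=4A\dot A$ and $r\dot r=(4Ae-2\Lambda)\dot A$, so that
\begin{equation}
\frac{dL^2}{d\tau}=\Lambda\dot A.
\label{eq:Ldot}
\end{equation}
The matter term has dropped out.

To integrate this relation, pass to the singular bases of $M$, and let $X_\parallel$ and $Y_\parallel$ be the upper diagonal entries of $X$ and $Y$ there. Then $|X_\parallel|\leq x$, $|Y_\parallel|\leq y$, $\Lambda_X=2LX_\parallel$ and $\Lambda_Y=2LY_\parallel$. Two principal minors of $G\geq0$ give $\sigma_{1,2}^2\leq(A\pm X_\parallel)(A\pm Y_\parallel)$. By Eq.~\eqref{eq:sv}, these combine into
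\begin{equation}
\left|L-A(X_\parallel+Y_\parallel)\right|\leq\Sigma+X_\parallel Y_\parallel\leq C,
\label{eq:minor}
\end{equation}
where $C:=\Sigma+xy$ is a constant of motion. Where $L>0$, Eq.~\eqref{eq:Ldot} says $\dot L=(X_\parallel+Y_\parallel)\dot A$. Hence
\begin{equation}
\left|\frac{d}{d\tau}\frac LA\right|\leq C\left|\frac d{d\tau}\frac1A\right|.
\label{eq:variation}
\end{equation}
This also holds almost everywhere on the set $L=0$, where the derivative of the locally Lipschitz function $L/A$ vanishes.

Integrating Eq.~\eqref{eq:variation}, we conclude that \emph{for any $f$, along any branch on which $A$ tends monotonically to infinity, there is a constant $\ell$ such that}
\begin{equation}
|L-\ell A|\leq C,\qquad|x-y|\leq\ell\leq x+y.
\label{eq:law}
\end{equation}
The upper bound on $\ell$ follows from Eq.~\eqref{eq:minor}. The lower bound follows from Eq.~\eqref{eq:C3} and $|\Lambda_X-\Lambda_Y|\leq2L(x+y)$. On such a branch Eq.~\eqref{eq:Friedmann} becomes
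\begin{equation}
\left(\frac{1}{\N a}\frac{da}{dt}\right)^2=\frac{4\gamma^2}{a^2}\Psi(1-\beta^2\Psi)-\frac{\gamma^2\ell^2}{a^6}+O(a^{-8}).
\label{eq:shear}
\end{equation}
The new term scales like the shear of a Bianchi~I universe, but its sign is that of the spin term in Einstein-Cartan cosmology \cite{Trautman}.

This term is present whenever $x\neq y$. That is the generic situation, for instance, on a ring of bundles with $N_b\geq4$, where the flux at each vertex is free. Expanding branches exist there if $a^4\Psi(1-\beta^2\Psi)\to\infty$. In that case Eq.~\eqref{eq:minor} makes Eq.~\eqref{eq:Adot} positive at large $A$, and the phase of $M$ can be chosen to solve the constraint. Even a $\mathrm U(N)$-symmetric bundle is affected: $m=0$ implies $x=y$ and $C=0$, and Eq.~\eqref{eq:minor} gives $L=2xA$ exactly.

\paragraph{Exact solution.---}
If one flux vanishes, say $y=0$, Eqs.~\eqref{eq:C3} and \eqref{eq:Ldot} give
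\begin{equation}
L^2=x^2A^2-2m(p^2-q^2)A+\text{const}.
\end{equation}
Equation~\eqref{eq:Friedmann} is then solved by a quadrature for every $f$. If $xy\neq0$, there is a second degree of freedom. We integrate this case for
\begin{equation}
V=c_0+cA+c_2A^2.
\end{equation}
At large $a$ the three terms contribute to $f$ as $a^{-6}$, $a^{-4}$ and $a^{-2}$, that is, as stiff matter, radiation and curvature. Through $\mathfrak{su}(2,2)\simeq\mathfrak{so}(4,2)$, $H_0$ is of the singular Manakov type \cite{Manakov,DGJ}, which suggests a separation of variables in the manner of Sklyanin \cite{Sklyanin}. We carry it out directly, including the term $cA$.

Write $\Omega=4\tl A+c$ with $\tl=\lambda+c_2/2$. For a parameter $\nu$, let $D=(\nu-s_1^2)(\nu-s_2^2)$ and $D_k=D/(\nu-s_k^2)$, and define the polynomials
\begin{equation}
\begin{aligned}
\pu&=D+\textstyle\sum_kD_ku_k,&\pw_R&=\textstyle\sum_kD_k\Re w_k,\\
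\pv&=2AD+\textstyle\sum_kD_ks_kv_k,&\pw_I&=\textstyle\sum_kD_k\Im w_k.
\end{aligned}
\end{equation}
Equations~\eqref{eq:eom} turn into
\begin{equation}
\begin{gathered}
\dot\pu=-4\gamma A\pw_I,\quad\dot\pv=-2\gamma\nu\pw_I,\quad\dot\pw_R=\Omega\pw_I,\\
\dot\pw_I=-\Omega\pw_R-4\gamma A\pu+2\gamma\pv.
\end{gathered}
\label{eq:poly}
\end{equation}
They conserve $\pv(0)$ and the two polynomials
\begin{equation}
\begin{aligned}
\mathsf C&=\nu(\pu^2-\pw_R^2-\pw_I^2)-\pv^2,\\
\ph&=2\nu(\tl\pu+\gamma\pw_R)+c\pv.
\end{aligned}
\end{equation}

Let $\omega^2=\gamma^2-\tl^2$, where $\omega$ may be imaginary, and set
\begin{equation}
\begin{aligned}
\mathsf U&=\pu+(\tl\pw_R+\omega\pw_I)/\gamma=:(\nu-\nu_1)(\nu-\nu_2),\\
\xi&=(\tl\pw_I-\omega\pw_R)/\gamma.
\end{aligned}
\end{equation}
From Eq.~\eqref{eq:poly},
\begin{equation}
\dot{\mathsf U}=-4\omega A\mathsf U+c\xi+2\omega\pv.
\label{eq:Udot}
\end{equation}
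At a root $\nu_k$ of $\mathsf U$ we have $\mathsf C=-\nu\xi^2-\pv^2$ and $\ph=c\pv-2\omega\nu\xi$. The quantity $\zeta_k=-(c\xi+2\omega\pv)|_{\nu_k}$ therefore satisfies $\zeta_k^2=\mathsf P(\nu_k)$, where
\begin{equation}
\mathsf P(\nu)=-\frac{(c^2+4\omega^2\nu)\,\mathsf C+\ph^2}{\nu}.
\end{equation}
The numerator vanishes at $\nu=0$, so $\mathsf P$ is a constant quintic polynomial, with leading term $-4\gamma^2\nu^5$. Evaluating Eq.~\eqref{eq:Udot} at the roots gives
\begin{equation}
\dot\nu_1=\frac{\zeta_1}{\nu_1-\nu_2},\qquad\dot\nu_2=\frac{\zeta_2}{\nu_2-\nu_1}.
\end{equation}
Thus $\sum_kd\nu_k/\zeta_k=0$ and $\sum_k\nu_kd\nu_k/\zeta_k=d\tau$. This is the Jacobi inversion problem for the curve $\zeta^2=\mathsf P(\nu)$. When the roots of $\mathsf P$ are simple the curve has genus two, and the problem is solved by theta functions \cite{Mumford}.

The area is half the leading coefficient of the quadratic polynomial $\pv$. At the roots, $(c^2+4\omega^2\nu_k)\pv(\nu_k)=c\ph(\nu_k)-2\omega\nu_k\zeta_k$. Interpolation through $0,\nu_1,\nu_2$ then yields
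\begin{equation}
2A=\frac{\pv(0)}{\nu_1\nu_2}+\sum_{k=1}^2\frac{c\ph(\nu_k)-2\omega\nu_k\zeta_k}{(c^2+4\omega^2\nu_k)\,\nu_k(\nu_k-\nu_{3-k})}.
\label{eq:area}
\end{equation}
The same interpolation gives all of $\pv$. The other polynomials follow from Eq.~\eqref{eq:poly} by differentiation and quadrature.

Equation~\eqref{eq:area} holds wherever its denominators are nonzero. Unless $c=\omega=0$, this is so for generic $M$, because $D_1$ and $D_2$ are linearly independent and their coefficients in $\mathsf U$ can be scaled separately. If $c=\omega=0$, then $\mathsf U$ is constant and
\begin{equation}
\dot\pv=-2\gamma\nu\pw_I,\qquad\dot\pw_I=2\gamma\pv-4\gamma A\mathsf U.
\end{equation}
This is a linear system with constant coefficients, so the solution is elementary.

\paragraph{Big Bounce.---}
For any smooth gauge-invariant Hamiltonian built from the $G_b$, the total area never falls below $\Agap$. Moreover, bounded area means bounded spinors, so a solution can cease to exist only if the area diverges. A single bundle with $\cE\neq0$ therefore excludes collapse of the graph to zero area.

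For the constraints \eqref{eq:constraint} we can locate the bounce. Take $\kappa=0$ and a barotropic fluid, $\Psi=\Psi_0a^{-\alpha}$ with $0<\alpha<4$, and a bundle with $x\neq y$. Consider a solution contracting from infinite area, with constant $\ell$, and define
\begin{equation}
a_*=\left(\frac{\ell^2}{4\Psi_0}\right)^{1/(4-\alpha)}.
\end{equation}
We study the dilute limit $\Psi_0\to0$ at fixed Casimirs and fluxes, in which $a_*\to\infty$. Equations~\eqref{eq:eom} and \eqref{eq:constraint} give
\begin{equation}
\ddot A=2\gamma^2\left\{\beta^2\partial_A\left[e^2\Psi(1-\beta^2\Psi)\right]-\Lambda\right\},
\label{eq:Addot}
\end{equation}
with $e=2(A^2-\Sigma)$. For $a\geq a_*/2$, Eqs.~\eqref{eq:minor} and \eqref{eq:variation} imply $L\simeq\ell A$ and $\Lambda\simeq2\ell^2A$. This holds on the contracting branch and on a subsequent expanding one, with relative errors that vanish uniformly in the limit. To the same accuracy in each term, Eqs.~\eqref{eq:Adot} and \eqref{eq:Addot} read
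\begin{equation}
\begin{aligned}
\dot A^2&\simeq4\gamma^2\ell^2A^2\left[(a/a_*)^{4-\alpha}-1\right],\\
\ddot A&\simeq\gamma^2\ell^2A\left[(8-\alpha)(a/a_*)^{4-\alpha}-4\right].
\end{aligned}
\end{equation}
By the first relation, the contraction continues until $a=a_*[1+o(1)]$ and cannot go further. By the second, $\ddot A$ has a positive lower bound throughout. The bundle therefore bounces exactly once and re-expands without limit.

At this bounce $\beta^2\Psi\to0$, so it is caused by the fluxes rather than by the $\Psi^2$ correction. On the two-vertex graph the corresponding balance gives instead $a^{8-\alpha}\simeq\beta^2L^2/(4\Psi_0)$. By Eq.~\eqref{eq:variation}, the values of $\ell$ before and after the bounce differ by at most $2C/A_\textsc{bb}$, where $A_\textsc{bb}$ is the area at the turning point.

For stiff matter, $\alpha=4$, the two leading terms of Eq.~\eqref{eq:shear} have the same order. Unlimited expansion then requires $4\Psi_0\geq(x-y)^2$, whereas on the two-vertex graph any $\Psi_0>0$ allows it.

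\paragraph{Conclusion.---}
Global variables and the area gap are not special to two vertices. On any graph the bundles of parallel links give an exact coarse-graining of the dynamics, and their Casimirs determine the minimal area. The constancy of $L$, by contrast, is special to vanishing flux. Inside a larger graph $L$ generically grows with the area, and the anisotropic correction to the Friedmann equation is larger by a factor of order $a^4$.

Our analysis is classical and assumes couplings that are uniform within each bundle. The gap comes from multiple links, and it vanishes on graphs that have none. The Friedmann equation and its solution were derived for two-link loops only. Longer loops preserve the algebra and the gap but let the fluxes evolve, and their effect on the expansion remains open.

\end{document}
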